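# A short proof of product separability for central extensions of hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mineh proved that a finitely generated, subgroup separable central extension of a locally quasiconvex hyperbolic group is product separable. We prove this using one thin-triangle lemma and one induction on the number of factors. The proof uses no earlier separability theorem, no quasigeodesics and no induction on the rank of the kernel. We also extend the theorem to arbitrary hyperbolic quotients, for subgroups with quasiconvex image.

## 1. Introduction

Throughout, *closed* refers to the profinite topology. A subset $Y$ of a group $G$ is closed if for every $g\notin Y$ there is a finite-index normal subgroup $N$ with $g\notin YN$. Translations and homomorphisms are continuous, and a subgroup is closed exactly when it is an intersection of finite-index subgroups.

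A group is *subgroup separable* if its finitely generated subgroups are closed. It is *product separable* if every product $H_1\cdots H_n$ of finitely generated subgroups is closed. A hyperbolic group is *locally quasiconvex* if all its finitely generated subgroups are quasiconvex.

**Theorem 1** (Mineh [5]). *Let $G$ be a finitely generated group with a central subgroup $Z$ such that $Q=G/Z$ is hyperbolic and locally quasiconvex. If $G$ is subgroup separable, then $G$ is product separable.*

The statement in [5] also assumes that $Q$ is subgroup separable. This follows from the other hypotheses, and we do not use it.

### Previous work

Ribes and Zalesskii [6] proved that free groups $F$ are product separable, and You [7] did the same for $F\times\mathbb Z$. Minasyan [3] proved that if all quasiconvex subgroups of a hyperbolic group are closed, then so are their finite products. This gives the case $Z=1$ of Theorem 1. Minasyan and Mineh [4] proved a relatively hyperbolic version.

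The only earlier proof of Theorem 1 that I know is the one in [5]. It has three parts:

- It quotes Minasyan's theorem to show that $Q$ is product separable.
- It quotes a bound on Gromov products and a local-to-global theorem for quasigeodesics to show that $Q$ has "bottlenecked product representatives".
- It lifts product separability to $G$ by a double induction on $n$ and the rank of $Z$, supported by several lemmas on separability in extensions.

### What is new

Sections 2 and 3 give a complete proof of Theorem 1, with three simplifications.

1. **Minasyan's theorem is not an input.** We argue directly in $G$, starting from subgroup separability. The case $Z=1$ is proved along with the rest.
2. **One quotient deals with the kernel.** We divide by the stabiliser in $Z$ of the set $H_1\cdots H_n$. This replaces the rank induction and the lemmas on extensions.
3. **Peak reduction replaces quasigeodesics.** The arguments in [3, 5] shorten the individual factors of a product and show that the resulting path is a quasigeodesic. We shorten the *partial products* instead. It then suffices to look at the longest one.

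Section 4 is not needed for Theorem 1. It gives a common generalisation of the theorems of Minasyan and Mineh, which appears to be new. It also gives a short proof of the abstract criterion in [5, §4].

Several ideas are borrowed, though everything we need from them is proved below. Enlarging a product by a join of finite-index subgroups, and removing short factors by induction, come from Minasyan [3], who builds on Gitik [2]. The finite-set argument in Lemma 2 is adapted from [3, Lemma 2.3]. The aim of making $H_iH_{i+1}\cap Z$ trivial comes from [5]. Peak reduction as a general method goes back to Whitehead.

## 2. Lowering a peak

Let $\pi\colon G\to Q$ be a homomorphism onto a hyperbolic group, and write $\bar x=\pi(x)$. Fix a Cayley graph of $Q$ for a finite generating set, with metric $d$. For $x\in G$ put $|x|=d(1,\bar x)$, so that $d(\bar x,\bar y)=|x^{-1}y|$.

We use the thin-triangle definition of hyperbolicity [1, III.H.1]. There is $\delta\ge0$ such that, for any geodesics $[u,v]$, $[u,w]$ and any $t$ with
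$$0\le t\le \tfrac12\big(d(u,v)+d(u,w)-d(v,w)\big),$$
the points at distance $t$ from $u$ on the two geodesics are within $\delta$ of each other. A subgroup $U\le Q$ is *quasiconvex* if, for some $\sigma$, every geodesic with endpoints in $U$ stays within $\sigma$ of $U$.

**Lemma 2.** *Let $H,K\le G$ have quasiconvex images, and suppose that $\pi$ is injective on the set $HK$. Then there is $R$ with the following property. If $p\in G$, $h\in H$ and $k\in K$ satisfy*
$$|h|,|k|>R\qquad\text{and}\qquad |ph|,|pk|\le |p|,$$
*then $|ps|<|p|$ for some $s\in H\cap K$.*

*Proof.* Let $\sigma$ be a quasiconvexity constant for both images, and put $\rho=\delta+\sigma$. By injectivity, only finitely many $u\in HK$ have $|u|\le2\rho$. So there is $D$ such that each of them can be written $u=h_0k_0$ with $h_0\in H$, $k_0\in K$ and $|h_0|\le D$. Put $t=\rho+D+1$ and $R=2t$.

Given $p,h,k$ as in the statement, we have
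$$|p|\ \ge\ \tfrac12\big(|p|+|h|-|ph|\big)\ \ge\ \tfrac12|h|\ >\ t.$$
Let $q$ be the point at distance $t$ from $\bar p$ on a geodesic $[\bar p,1]$. By thinness, $q$ is within $\delta$ of a geodesic $[\bar p,\bar p\bar h]$. By quasiconvexity, it is therefore within $\rho$ of $\bar p\bar a$ for some $a\in H$. In the same way, $q$ is within $\rho$ of $\bar p\bar b$ for some $b\in K$.

Thus $|a^{-1}b|\le 2\rho$, and we can write $a^{-1}b=h_0k_0$ as above. The element $s=ah_0=bk_0^{-1}$ lies in $H\cap K$, and
$$|ps|\le |pa|+D\le (|p|-t)+\rho+D=|p|-1.\qquad\blacksquare$$

## 3. Proof of Theorem 1

Let $\pi\colon G\to Q$ be the quotient map. Hyperbolic groups are finitely presented [1, III.Γ.2] and $G$ is finitely generated, so $Z$ is the normal closure of a finite set. Since $Z$ is central, it is a finitely generated abelian group. Hence all its subgroups are finitely generated.

We show by induction on $n$, for all $G$ at once, that every product $P=H_1\cdots H_n$ of finitely generated subgroups is closed. The case $n=1$ is the hypothesis, so let $n\ge2$. By induction,
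$$u_0K_1u_1\cdots K_{n-1}u_{n-1}\ \text{ is closed}\tag{1}$$
for all elements $u_i$ and finitely generated subgroups $K_i$, because this set is a translate of a product of conjugates of the $K_i$.

### Step 1. Divide by the central stabiliser

Let $A=\{z\in Z: zP=P\}$, a finitely generated central subgroup. The preimage in $G$ of a finitely generated subgroup of $G/A$ is finitely generated. It is therefore an intersection of finite-index subgroups, each of which contains $A$. So $G/A$ is subgroup separable, and it is again a central extension of $Q$.

Since $P=PA$ is the full preimage of its image in $G/A$, it suffices to show that this image is closed. The image has trivial stabiliser in $Z/A$. Replacing $G$ by $G/A$, we may thus assume that $A=1$. Then
$$\pi\text{ is injective on }H_iH_{i+1}\quad\text{for }1\le i<n.\tag{2}$$
Indeed, suppose that $zhk=h'k'$ with $z\in Z$, $h,h'\in H_i$ and $k,k'\in H_{i+1}$. As $z$ is central,
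$$zH_iH_{i+1}=H_i(zhk)H_{i+1}=H_i(h'k')H_{i+1}=H_iH_{i+1}.$$
Hence $zP=P$, and so $z=1$.

### Step 2. Construct a closed set containing $P$

Fix $g\notin P$. We must find a closed set that contains $P$ but not $g$.

Choose $R\ge|g|$ large enough for Lemma 2 to hold for each pair $H_i,H_{i+1}$. The lemma applies by (2) and local quasiconvexity. By (2), the sets $F_i=\{h\in H_i:|h|\le R\}$ are finite. So by (1),
$$P_0=\bigcup_{i=1}^n H_1\cdots H_{i-1}\,F_i\,H_{i+1}\cdots H_n$$
is a closed subset of $P$. The subgroup $S=H_1\cap H_2$ is also closed, since $H_1$ and $H_2$ are. Hence there is a finite-index normal subgroup $N$ of $G$ such that

- **(a)** $g\notin P_0N$;
- **(b)** no element of the finite set $(F_1\cup F_2)\setminus S$ lies in $SN$.

Put
$$M=SN,\qquad L=\langle H_1\cap M,\ H_2\cap M\rangle,\qquad Y=H_1LH_2H_3\cdots H_n\ \supseteq\ P.$$
Each $H_i\cap M$ has finite index in $H_i$. Therefore $L$ is finitely generated, and $H_1LH_2$ is a finite union of sets $aLb$. So $Y$ is a finite union of sets $aLbH_3\cdots H_n$, and it is closed by (1).

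### Step 3. Show that $g\notin Y$

Suppose that $g\in Y$. Allowing trivial factors, we can write
$$g=h_1\,y_1y_2\cdots y_{2r}\,h_2h_3\cdots h_n,\tag{3}$$
where $r\ge0$, $h_i\in H_i$, and $y_j$ lies in $H_2\cap M$ for odd $j$ and in $H_1\cap M$ for even $j$. Call the factors $x_1,\dots,x_m$, in order, and let $p_j=x_1\cdots x_j$, with $p_0=1$. Choose (3) with $r$ minimal and, subject to that, with $\sum_j|p_j|$ minimal.

*Every $h_i$ has $|h_i|>R$.* Since $y_1\cdots y_{2r}\in SN$, we have $g\in h_1sh_2\cdots h_nN$ for some $s\in S$. Suppose that $h_i\in F_i$. Absorb $s$ into $h_2$ if $i=1$, and into $h_1$ otherwise. This gives $g\in P_0N$, contrary to (a).

*Every $y_j$ has $|y_j|>R$.* Otherwise $y_j\in S$ by (b). Then $y_j$ and its two neighbours in (3) all lie in $H_1$ or all lie in $H_2$, and we merge the three into one factor. The result is a new $h_1$ if $j=1$, a new $h_2$ if $j=2r$, and a new $y_{j-1}\in M$ otherwise. This lowers $r$, contrary to minimality.

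Now choose $j\ge1$ with $|p_j|$ maximal. Since $|p_1|>R\ge|g|=|p_m|$, we have $j<m$. Thus
$$|p_jx_j^{-1}|\le|p_j|\qquad\text{and}\qquad|p_jx_{j+1}|\le|p_j|.$$
The positions of $x_j$ and $x_{j+1}$ in (3) assign them to two consecutive subgroups $H_i,H_{i+1}$, in some order. Both factors are longer than $R$, so Lemma 2 gives $s\in H_i\cap H_{i+1}$ with $|p_js|<|p_j|$.

Replace $x_j,x_{j+1}$ by $x_js,\ s^{-1}x_{j+1}$. The new expression still has the form (3): if either factor is one of the $y$'s, then $i=1$ and $s\in S\le M$. The partial product $p_j$ becomes $p_js$, and all the others are unchanged. This contradicts the minimality of $\sum_j|p_j|$.

Hence $g\notin Y$, and $P$ is closed. This proves Theorem 1. $\blacksquare$

## 4. Two complements

### Arbitrary hyperbolic quotients

The next theorem contains both Theorem 1 and, for $Z=1$, the full theorem of Minasyan [3].

**Theorem 3.** *Let $G$ be a finitely generated central extension of a hyperbolic group $Q$. Call a subgroup of $G$ quasiconvex if its image in $Q$ is quasiconvex. If all quasiconvex subgroups of $G$ are closed, then so are all finite products of them.*

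We use the standard facts that conjugates and finite-index subgroups of quasiconvex subgroups are quasiconvex. We also use Gitik's combination theorem ([2, Theorem 1]; see also [3, Lemma 2.6]):

> For quasiconvex subgroups $U,V$ of a hyperbolic group there is a constant $C$ with the following property. Let $U'\le U$ and $V'\le V$ be quasiconvex with $U'\cap V'=U\cap V$. If all elements of $U'\cup V'$ shorter than $C$ lie in $U\cap V$, then $\langle U',V'\rangle$ is quasiconvex.

*Proof.* Run the induction of Section 3 for quasiconvex subgroups in place of finitely generated ones. In Step 1, a subgroup of $G/A$ and its preimage in $G$ have the same image in $Q$, so $G/A$ inherits the hypothesis. The only other point to check is that $L$ is quasiconvex.

Take $U=\pi(H_1)$ and $V=\pi(H_2)$, and in Step 2 choose $R\ge C$. The subgroups $U'=\pi(H_1\cap M)$ and $V'=\pi(H_2\cap M)$ have finite index in $U$ and $V$, so they are quasiconvex. By (2), $U\cap V=\pi(S)=U'\cap V'$. By (b), all elements of $U'\cup V'$ shorter than $C$ lie in $\pi(S)$. Hence $\pi(L)=\langle U',V'\rangle$ is quasiconvex. $\blacksquare$

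### Mineh's abstract criterion

Consider a factorisation $q=u_1\cdots u_n$ with each $u_i$ in a subgroup $U_i$. A *slide* replaces $u_i,u_{i+1}$ by $u_is,\ s^{-1}u_{i+1}$, where $s\in U_i\cap U_{i+1}$.

Call a group $Q$ *bottlenecked* if, for all finitely generated $U_1,\dots,U_n\le Q$ and all $q\in Q$, there is a finite set $E\subseteq Q$ such that every such factorisation of $q$ can be changed by slides to have a factor in $E$. This holds whenever $Q$ has bottlenecked product representatives over finitely generated subgroups in the sense of [5].

**Theorem 4** (Mineh [5, §4]). *Let $G$ be a subgroup separable central extension of a product separable, bottlenecked group $Q$, with finitely generated kernel $Z$. Then $G$ is product separable.*

*Proof.* Induct on $n$ and carry out Step 1, which does not use hyperbolicity. By (2), $\pi(H_i)\cap\pi(H_{i+1})=\pi(H_i\cap H_{i+1})$, so slides in $Q$ lift to slides in $G$.

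Let $g\notin P$, and let $E$ be the finite set for $\bar g$ and the subgroups $\pi(H_i)$. Define $P_0$ as in Step 2, using the finite sets $F_i=H_i\cap\pi^{-1}(E)$. Lifting slides shows that $P\cap gZ\subseteq P_0$.

By (1), there is a finite-index normal subgroup $N$ with $g\notin P_0N$. Put $B=N\cap Z$. Then $g\notin PB$, because $g=xb$ with $x\in P$ and $b\in B$ would force $x\in P\cap gZ\subseteq P_0$.

Finally, the finite-index subgroup $N/B$ of $G/B$ embeds in $Q$. Product separability passes to subgroups and to finite-index overgroups (see [4, §2.2]), so $G/B$ is product separable. Thus $PB$ is a closed set containing $P$ but not $g$. $\blacksquare$
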